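\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wU}{\widehat{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}

\newcounter{para}[section]
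\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\pp}{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara}\ }

\begin{document}
\title{A Morita theorem for finite $W$-algebras\\ in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a $\Z$-graded restricted Lie algebra over an algebraically closed field of any characteristic $p>0$, and let $\chi\in\g^*$ be homogeneous of non-zero degree. We attach to these data a finite $W$-algebra with a PBW basis, and show that a central reduction of $U(\g)$ is a matrix algebra over it. This applies to every nilpotent coadjoint orbit of every connected reductive group, so it extends the Morita theorems of Topley and Goodwin--Topley to all primes. It follows from a stronger result, which splits a Weyl algebra off a completion of $U(\g)$. We also disprove Topley's conjecture on admissible subalgebras and determine exactly when its conclusion holds.
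\end{abstract}

\section{Introduction}

\pp Let $\g$ be the Lie algebra of a reductive group $G$ in characteristic $p>0$, and let $\chi\in\g^*$ correspond to a nilpotent element $e$. Under mild assumptions, Premet showed that the reduced enveloping algebra $U_\chi(\g)$ is a matrix algebra over a restricted finite $W$-algebra \cite{Pr02}. Topley spread this isomorphism out over an affine space $\chi+\m^\perp$ of $p$-characters. He proved that the corresponding central reduction of $U(\g)$ is a matrix algebra over $\wU(\g,e)$, the opposite endomorphism ring of the generalised Gelfand--Graev module \cite[Theorem~1.1]{To17}. His theorem requires $p$ to exceed an unspecified bound. Goodwin and Topley \cite[\S 9]{GT19} replaced that bound by the standard hypotheses: $p$ is good, the derived group is simply connected, and $\g$ has a non-degenerate invariant form. In this paper we prove a Morita theorem which needs none of these hypotheses, and which does not need $\g$ to come from a group.

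\pp\label{setup} Let $\K$ be an algebraically closed field of characteristic $p>0$. Let $\g=\bigoplus_{i\in\Z}\g(i)$ be a finite dimensional restricted Lie algebra over $\K$ with
$$[\g(i),\g(j)]\subseteq\g(i+j),\qquad \g(i)^{[p]}\subseteq\g(pi).$$
Fix an integer $n>0$ and an element $\chi\in\g^*$ which vanishes on $\g(i)$ for all $i\neq -n$. We call such a $\chi$ \emph{homogeneous}. Write $\omega(x,y):=\chi([x,y])$, let $\g_\chi$ be the radical of $\omega$, and put
$$r:=\dim\g_\chi,\qquad d=d(\chi):=\tfrac12(\dim\g-r),\qquad D(\chi):=p^{d(\chi)}.$$
Set $\g(-n/2):=0$ if $n$ is odd. Choose a subspace $\fl\subseteq\g(-n/2)$ such that
\begin{equation}\label{lagr}
\fl\cap\g_\chi=0,\quad \omega(\fl,\fl)=0,\quad \chi(\fl^{[p]})=0,\quad 2\dim\fl=\operatorname{rank}\omega|_{\g(-n/2)}.
\end{equation}
Such a subspace always exists (Lemma~\ref{basis}). Define
$$\g_-:=\bigoplus_{2i<-n}\g(i),\qquad \m:=\fl\oplus\g_-,\qquad Q_\chi:=U(\g)\otimes_{U(\m)}\K_\chi.$$
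Here $\K_\chi$ is the one dimensional $\m$-module given by $\chi$ (see Lemma~\ref{factsm}).

\pp Let $Z_0$ be the $p$-centre of $U(\g)$, and for $x\in\g$ put
$$\zeta(x):=x^p-x^{[p]}-\chi(x)^p\in Z_0.$$
For a subspace $\mathfrak{s}\subseteq\g$, let $I(\mathfrak{s})$ be the ideal of $Z_0$ generated by $\zeta(\mathfrak{s})$. Its zero set is $\chi+\mathfrak{s}^\perp$. For any ideal $I\subseteq Z_0$ write $U_I(\g):=U(\g)/IU(\g)$. Our main result is as follows.

\begin{thm}\label{main}
For every prime $p$ and all data as in (\ref{setup}), there is a projective $U_{I(\m)}(\g)$-module $P_\chi$ with a surjection $P_\chi\twoheadrightarrow Q_\chi$ such that the following hold, where $\wU(\g,\chi):=\End_\g(P_\chi)^\op$.
\begin{enumerate}
\item $U_{I(\m)}(\g)\cong P_\chi^{\oplus D(\chi)}$ as left $U(\g)$-modules.
\item $U_{I(\m)}(\g)\cong\Mat_{D(\chi)}\wU(\g,\chi)$ as $Z_0$-algebras.
\item There are $\Theta_1,\dots,\Theta_r\in\wU(\g,\chi)$ such that the monomials $\Theta_1^{c_1}\cdots\Theta_r^{c_r}$ with $0\le c_j<p$ form a basis of $\wU(\g,\chi)$ over $Z_0/I(\m)$.
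\item The map $P_\chi\to Q_\chi$ is an isomorphism if and only if $\m\cap\g_\chi=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{reductive}
Let $G$ be any connected reductive group over $\K$, with $p$ arbitrary. Let $\chi\in\Lie(G)^*$ be nilpotent, that is, zero on the Lie algebra of some Borel subgroup. Then $\chi$ is homogeneous for the grading defined by some cocharacter of $G$, and Theorem~\ref{main} applies.
\end{cor}

\begin{rem}
In \cite{To17} and \cite{GT19} one has $n=2$ and $\g_\chi\subseteq\bigoplus_{i\ge0}\g(i)$. Thus $P_\chi=Q_\chi$ and $\wU(\g,\chi)=\wU(\g,e)$, and Theorem~\ref{main} gives a new proof of their matrix isomorphisms. In the general statement $P_\chi$ replaces $Q_\chi$, and $d(\chi)$ is defined using $\g_\chi$ instead of the orbit $G\chi$. Both changes are forced; see (\ref{sl2}).
\end{rem}

\pp We obtain Theorem~\ref{main} from a decomposition which holds on the larger affine space $\chi+\g_-^\perp$ and on all of its infinitesimal neighbourhoods. It strengthens the earlier theorems even when $p$ is large. Let $\A$ be the Weyl algebra on $2d$ generators, with scalars extended from its centre to $Z_0$ as in (\ref{weyl}).

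\begin{thm}\label{second}
Let $I\subseteq Z_0$ be an ideal containing a power of $I(\g_-)$. Then
$$U_I(\g)\cong\A\otimes_{Z_0}W_I,$$
where $W_I$ is a $Z_0/I$-algebra with a basis of the form $\{\Theta_1^{c_1}\cdots\Theta_r^{c_r}: 0\le c_j<p\}$.
\end{thm}

\noindent In Theorem~\ref{skry} we use this decomposition to extend the modular Skryabin equivalence from the modules killed by $I(\m)$ to all generalised Whittaker modules.

A different extension to arbitrary restricted Lie algebras, based on Premet's admissible subalgebras, was conjectured in \cite[Remark~1.2]{To17}. Theorem~\ref{conj} shows that this conjecture fails for every $p$, and gives a necessary and sufficient condition for its conclusion.

\pp Apart from \cite{To17,GT19}, the closest earlier work is that of Premet and Skryabin \cite[\S 5]{PS99}. They proved, for any restricted Lie algebra, that $D(\chi)$ divides the dimension of every $U_\chi(\g)$-module when the non-zero multiples of $\chi$ are conjugate under restricted automorphisms. Their method, which deforms reduced enveloping algebras to reduced symmetric algebras, already shows that the individual fibres of $U_{I(\m)}(\g)$ are matrix algebras. We claim no new divisibility result. What we add is an isomorphism over the whole base, together with a PBW theorem for the algebra of entries. Other recent results at a single $p$-character are due to Shi \cite{Sh26}, for $p>\dim\g$, and to Ma \cite{Ma26}, for Lie algebras of Cartan type.

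Theorem~\ref{second} is modelled on Losev's decomposition theorem in characteristic zero \cite{Lo10}. Our proof uses a filtration lying halfway between the grading of $U(\g)$ and the Kazhdan filtration. Its associated graded algebra is a Weyl algebra tensored with a polynomial ring. In characteristic $p$ the Weyl algebra is separable over its centre, so it can be lifted by the classical cohomological argument for the Wedderburn--Malcev theorem.

\pp Section~\ref{prelim} fixes bases and records the properties of $\m$ and $Q_\chi$. Section~\ref{degen} introduces the filtration, and Section~\ref{decomp} proves the decomposition theorem. The main theorem is deduced in Section~\ref{proof} and applied to reductive groups in Section~\ref{red}. Section~\ref{skryabin} treats Skryabin's equivalence, and Section~\ref{adm} treats Topley's conjecture.

\section{Homogeneous $p$-characters}\label{prelim}

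\pp For $x\in\g(i)$ we define the \emph{weight} of $x$ to be
$$|x|:=2i+n.$$
Thus $\g_-$ is the part of $\g$ of negative weight, and $\g(-n/2)$ is the part of weight zero. For homogeneous $x,y$ we have $\omega(x,y)=0$ unless $|x|+|y|=0$. In particular $\g_\chi$ is a graded subalgebra.

Put $q(x):=\chi(x^{[2]})$ if $p=2$, and $q:=0$ if $p>2$. When $p=2$, the identity $(x+y)^{[2]}=x^{[2]}+y^{[2]}+[x,y]$ shows that $q$ is a quadratic form with polar form $\omega$. It vanishes on homogeneous elements of non-zero weight. For every $p$, the third condition in (\ref{lagr}) is equivalent to $q(\fl)=0$.

\begin{lem}\label{basis}
A subspace $\fl$ satisfying (\ref{lagr}) exists. For any such $\fl$ there is a homogeneous basis
$$v_1,\dots,v_d,\quad z_1,\dots,z_r,\quad u_1,\dots,u_d$$
of $\g$ with the following properties:
\begin{enumerate}
\item the $z_j$ span $\g_\chi$, and $|z_1|\ge\dots\ge|z_r|$;
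\item $\omega(u_i,v_j)=\delta_{ij}$, $\omega(u_i,u_j)=\omega(v_i,v_j)=0$ and $q(u_i)=q(v_i)=0$;
\item $|u_i|=-|v_i|\le0$, and the $u_i$ of weight zero span $\fl$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be a graded complement to $\g_\chi$. Then $\omega$ is non-degenerate on $V(-n/2)$, which is therefore an orthogonal sum of symplectic planes. As $\K$ is algebraically closed, each plane contains a non-zero vector on which $q$ vanishes. These vectors span a subspace satisfying (\ref{lagr}).

Now let $\fl$ be given, and choose $V$ to contain it. For $2i<-n$, take the $u$'s to be a basis of $V(i)$ and the $v$'s to be the dual basis of $V(-n-i)$. In $V(-n/2)$, complete a basis of the Lagrangian subspace $\fl$ to a symplectic basis. If $p=2$ then $q(v_i+cu_i)=q(v_i)+c$ for these vectors, so we replace $v_i$ by $v_i+q(v_i)u_i$. The basis remains symplectic.
\end{proof}

We call such a basis \emph{adapted}, and fix one. In the order displayed above it will also be written $x_1,\dots,x_{\dim\g}$. The space $\m$ is spanned by a final segment of it, namely the $z_j$ of negative weight and all the $u_i$.

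\begin{lem}\label{factsm}
The space $\m$ is a $[p]$-nilpotent restricted subalgebra, $\chi$ vanishes on $[\m,\m]$ and on $\m^{[p]}$, and $\dim\m=d+\dim(\m\cap\g_\chi)$.
\end{lem}

\begin{proof}
Brackets and $[p]$-th powers of homogeneous elements of $\m$ have degree at most $-n$, so they lie in $\g_-$. Degree $-n$ is reached only by $[\fl,\fl]$ and, when $p=2$, by $\fl^{[2]}$. By (\ref{lagr}), $\chi$ vanishes on both. Jacobson's formula extends these statements to arbitrary elements of $\m$. It also shows that the $[p]$-map sends $\bigoplus_{i\le j}\g(i)$ into $\bigoplus_{i\le pj}\g(i)$, which gives nilpotence. The dimension is read off from the adapted basis.
\end{proof}

\pp\label{pbw} Write $\tilde x:=x-\chi(x)\in U(\g)$ for $x\in\g$. The map $\zeta$ is $p$-semilinear, and $Z_0$ is the polynomial ring on the $\zeta(x_i)$. By the PBW theorem, $U(\g)$ is a free $Z_0$-module on the \emph{standard monomials}
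$$\tilde v^{\ba}\tilde z^{\bc}\tilde u^{\bb}:=\tilde v_1^{a_1}\cdots\tilde v_d^{a_d}\,\tilde z_1^{c_1}\cdots\tilde z_r^{c_r}\,\tilde u_1^{b_1}\cdots\tilde u_d^{b_d}.$$
Here and below, the entries of a multi-index lie in $\{0,\dots,p-1\}$.

Put $Z:=Z_0/I(\m)$, and let $1_\chi$ be the canonical generator of $Q_\chi$.

\begin{lem}\label{Qbasis}
The ideal $I(\m)$ kills $Q_\chi$. The standard monomials having a factor from $\m$ kill $1_\chi$. The remaining ones, applied to $1_\chi$, give a $Z$-basis of $Q_\chi$.
\end{lem}

\begin{proof}
By Lemma~\ref{factsm}, the central elements $\zeta(x)$ with $x\in\m$ kill $1_\chi$. Hence $Q_\chi=U_{I(\m)}(\g)\otimes_{U_\chi(\m)}\K_\chi$. The factors from $\m$ come last in a standard monomial. This gives the second claim. It also shows that $U_{I(\m)}(\g)$ is a free right $Z\otimes U_\chi(\m)$-module on the standard monomials with no such factor, which gives the third.
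\end{proof}

\section{Degenerating the enveloping algebra}\label{degen}

\pp For all $x,y\in\g$ the following relations hold in $U(\g)$:
\begin{align}
[\tilde x,\tilde y]&=\widetilde{[x,y]}+\omega(x,y),\label{comm}\\
\tilde x^{\,p}&=\zeta(x)+\widetilde{x^{[p]}}+\chi(x^{[p]}).\label{power}
\end{align}
Suppose that $x$ and $y$ are homogeneous. Then
\begin{equation}\label{weights}
|[x,y]|=|x|+|y|-n,\qquad |x^{[p]}|=p|x|-(p-1)n.
\end{equation}
The scalar in (\ref{comm}) vanishes unless $|x|+|y|=0$. The scalar in (\ref{power}) vanishes unless $p|x|=(p-2)n$.

Grade $Z_0$ by giving $\zeta(x_i)$ weight $p|x_i|$. A \emph{word} is a product $\tilde y_1\cdots\tilde y_k$ with each $y_i\in\g$ homogeneous, and its weight is $\sum|y_i|$. Let $F_jU(\g)$ be the span of the elements $f\mu$, where $f\in Z_0$ is homogeneous, $\mu$ is a standard monomial and $|f|+|\mu|\le j$.

\begin{lem}\label{filt}
The space $F_jU(\g)$ is the span of all words of weight at most $j$. Hence $F$ is an algebra filtration, and it does not depend on the adapted basis.
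\end{lem}

\begin{proof}
We show that a word of weight $w$ in the $\tilde x_i$ lies in $F_wU(\g)$, by induction on its length and then on its number of inversions. There is nothing to prove for a standard monomial. If two adjacent letters are out of order, then (\ref{comm}) expresses the word as a word with fewer inversions plus a combination of shorter words of weight $w-n$ or $w$. Otherwise the word contains some $\tilde x_i^{\,p}$. Then (\ref{power}) expresses it as $\zeta(x_i)$ times a shorter word of weight $w-p|x_i|$, plus a combination of shorter words of weight $w-(p-1)n$ or $w-(p-2)n$. In each case the inductive hypothesis applies.

Conversely, (\ref{power}) writes $\zeta(x_i)$ as a combination of words of weight at most $p|x_i|$. This gives the other inclusion.
\end{proof}

\pp\label{weyl} For homogeneous $x$, let $\bar x$ be the class of $\tilde x$ in $\gr_{|x|}U(\g)$. By the definition of $F$, the algebra $\gr U(\g)$ is a free graded $Z_0$-module on the monomials $\bar v^{\ba}\bar z^{\bc}\bar u^{\bb}$. Relations (\ref{comm}) and (\ref{power}) become
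\begin{equation}\label{grrel}
[\bar x,\bar y]=\omega(x,y),\qquad \bar x^{\,p}=\zeta(x)+q(x).
\end{equation}

Let $\A$ be the $Z_0$-algebra with generators $\partial_i,t_i$, for $1\le i\le d$, and relations
$$[\partial_i,t_j]=\delta_{ij},\quad[\partial_i,\partial_j]=[t_i,t_j]=0,\quad\partial_i^p=\zeta(u_i),\quad t_i^p=\zeta(v_i).$$
It is graded by $|\partial_i|=|u_i|$ and $|t_i|=|v_i|$. The Weyl algebra over $\K$ on the $\partial_i,t_i$ has centre $\K[\partial_i^p,t_i^p]$. It is free over the centre on the monomials $t^{\ba}\partial^{\bb}$, and it is an Azumaya algebra \cite{Re73}. By base change, $\A$ is an Azumaya $Z_0$-algebra with basis $\{t^{\ba}\partial^{\bb}\}$.

By (\ref{grrel}) and Lemma~\ref{basis}(2), there is a homomorphism of graded $Z_0$-algebras
$$\iota:\A\longrightarrow\gr U(\g),\qquad \partial_i\mapsto\bar u_i,\quad t_i\mapsto\bar v_i.$$
The $\bar z_j$ are central, and the $Z_0$-subalgebra $C$ which they generate has basis $\{\bar z^{\bc}\}$. Comparing bases gives
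\begin{equation}\label{grU}
\gr U(\g)\cong\A\otimes_{Z_0}C.
\end{equation}
Since $\zeta(z_j)=\bar z_j^{\,p}-q(z_j)$, the algebra $C$ is the polynomial ring over $\K$ on the elements $\zeta(u_i)$, $\zeta(v_i)$ and $\bar z_j$.

\pp The filtration $F$ need not be bounded below, so we complete it. Let $Z^\wedge$ be the ring of formal sums $\sum_{j\le j_0}f_j$, where $j_0\in\Z$ and $f_j\in Z_0$ has weight $j$. Let $F_{j_0}Z^\wedge$ consist of the sums with a given $j_0$. Put
$$U^\wedge:=Z^\wedge\otimes_{Z_0}U(\g),\qquad F_jU^\wedge:=\bigoplus_\mu\,(F_{j-|\mu|}Z^\wedge)\,\mu,$$
where $\mu$ runs over the standard monomials. There are finitely many of these, so this algebra filtration is exhaustive, separated and complete. Moreover $\gr U^\wedge=\gr U(\g)$.

\section{The decomposition theorem}\label{decomp}

\pp In this section we lift (\ref{grU}) to $U^\wedge$. We abbreviate $F_jU^\wedge$ to $F_j$.

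\begin{thm}\label{darboux}
There is a homomorphism of $Z_0$-algebras $\varphi:\A\to U^\wedge$ which sends each homogeneous $a$ to an element of $F_{|a|}$ with class $\iota(a)$. For any such $\varphi$, let $W^\wedge$ be the centraliser of $\varphi(\A)$ in $U^\wedge$. Then the following hold.
\begin{enumerate}
\item Multiplication gives an algebra isomorphism $\A\otimes_{Z_0}W^\wedge\to U^\wedge$.
\item There is a linear map $\Theta:\g_\chi\to W^\wedge$ such that, for homogeneous $z,z'\in\g_\chi$,
$$\Theta(z)-\tilde z\in F_{|z|-n},\qquad[\Theta(z),\Theta(z')]-\Theta([z,z'])\in F_{|z|+|z'|-2n}.$$
\item The monomials $\Theta^{\bc}:=\Theta(z_1)^{c_1}\cdots\Theta(z_r)^{c_r}$ form a $Z^\wedge$-basis of $W^\wedge$, and $\gr W^\wedge$ is the polynomial ring $C$.
\end{enumerate}
\end{thm}

The proof occupies the next three paragraphs. An Azumaya algebra is separable \cite[Ch.~II]{DI71}, so there is an element $\sum_ks_k\otimes s'_k\in\A\otimes_{Z_0}\A$ with
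\begin{equation}\label{sep}
\sum_ks_ks'_k=1,\qquad\sum_kas_k\otimes s'_k=\sum_ks_k\otimes s'_ka\quad\text{for all }a\in\A.
\end{equation}
Its component of weight zero also satisfies (\ref{sep}). We may therefore assume that $s_k$ and $s'_k$ are homogeneous, with $|s_k|+|s'_k|=0$.

\pp We construct $\varphi$ by successive approximation. Let $m\ge1$. Call a $Z_0$-linear map $\varphi:\A\to U^\wedge$ an \emph{$m$-approximation} if, for all homogeneous $a,b\in\A$, the element $\varphi(a)$ lies in $F_{|a|}$ and has class $\iota(a)$, and
$$\beta(a,b):=\varphi(ab)-\varphi(a)\varphi(b)\in F_{|a|+|b|-m}.$$
Since $\iota$ is a homomorphism, the map $t^{\ba}\partial^{\bb}\mapsto\tilde v^{\ba}\tilde u^{\bb}$ is a $1$-approximation.

Given an $m$-approximation $\varphi$, define a $Z_0$-linear map $\psi$ by
$$\psi(a):=\sum_k\varphi(s_k)\,\beta(s'_k,a).$$
Then $\psi(a)\in F_{|a|-m}$ for homogeneous $a$. Expanding the definition of $\beta$ gives the identity
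$$\varphi(s'_k)\beta(a,b)-\beta(s'_ka,b)+\beta(s'_k,ab)-\beta(s'_k,a)\varphi(b)=0.$$
Multiply it on the left by $\varphi(s_k)$, sum over $k$, and work modulo $F_{|a|+|b|-m-1}$. The first term gives $\beta(a,b)$, because $\sum\varphi(s_k)\varphi(s'_k)\in1+F_{-1}$. For the second term, (\ref{sep}) gives
$$\sum_k\varphi(s_k)\beta(s'_ka,b)=\sum_k\varphi(as_k)\beta(s'_k,b)\equiv\varphi(a)\psi(b).$$
We conclude that
$$\beta(a,b)-\varphi(a)\psi(b)+\psi(ab)-\psi(a)\varphi(b)\in F_{|a|+|b|-m-1}.$$
Since also $\psi(a)\psi(b)\in F_{|a|+|b|-2m}$, the map $\varphi+\psi$ is an $(m+1)$-approximation.

The approximations obtained in this way converge, because $U^\wedge$ is complete. Their limit $\varphi$ is $Z_0$-linear and multiplicative. Finally $1-\varphi(1)$ is an idempotent in $F_{-1}$, so it is zero.

\pp Now let $\varphi$ be any homomorphism as in the theorem. For $z\in\g_\chi$ put
$$\Theta(z):=\sum_k\varphi(s_k)\,\tilde z\,\varphi(s'_k).$$
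By (\ref{sep}) this element commutes with $\varphi(\A)$. Suppose that $z$ is homogeneous. Since $\omega(z,\g)=0$, relation (\ref{comm}) reads $[\tilde z,\tilde x]=\widetilde{[z,x]}$. As $[\tilde z,-]$ is a $Z^\wedge$-linear derivation, (\ref{weights}) gives
\begin{equation}\label{drop}
[\tilde z,F_j]\subseteq F_{j+|z|-n}\quad\text{for all }j.
\end{equation}
Therefore
$$\rho(z):=\Theta(z)-\tilde z=\sum_k\varphi(s_k)[\tilde z,\varphi(s'_k)]\in F_{|z|-n}.$$
Furthermore
$$[\Theta(z),\Theta(z')]-\Theta([z,z'])=[\tilde z,\rho(z')]+[\rho(z),\tilde z']+[\rho(z),\rho(z')]-\rho([z,z']).$$
Each term on the right lies in $F_{|z|+|z'|-2n}$, by (\ref{weights}) and (\ref{drop}). This proves (2).

\pp Consider the $Z^\wedge$-linear endomorphism of $U^\wedge$ given on standard monomials by
$$\tilde v^{\ba}\tilde z^{\bc}\tilde u^{\bb}\longmapsto\varphi(t^{\ba}\partial^{\bb})\,\Theta^{\bc}.$$
The two sides have the same class in $\gr U^\wedge$. So this map equals $1+T$, where $T(F_j)\subseteq F_{j-1}$ for all $j$. The convergent series $\sum_{k\ge0}(-T)^k$ is an inverse which preserves the filtration. Hence the elements $\varphi(t^{\ba}\partial^{\bb})\Theta^{\bc}$ form a $Z^\wedge$-basis of $U^\wedge$.

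Extend $\varphi$ linearly to $\A^\wedge:=\A\otimes_{Z_0}Z^\wedge$. Each element of $U^\wedge$ is then uniquely a sum $\sum_{\bc}\varphi(a_{\bc})\Theta^{\bc}$ with $a_{\bc}\in\A^\wedge$. Its commutator with $\varphi(a)$ is $\sum_{\bc}\varphi([a_{\bc},a])\Theta^{\bc}$. So it lies in $W^\wedge$ if and only if every $a_{\bc}$ is central. The centre of the Azumaya algebra $\A^\wedge$ is $Z^\wedge$, and thus $W^\wedge=\bigoplus_{\bc}Z^\wedge\Theta^{\bc}$. This proves (1) and the first claim of (3). The equality $\gr W^\wedge=C$ follows because $1+T$ and its inverse both preserve $F$. The proof of Theorem~\ref{darboux} is complete. \hfill$\qed$

\pp\label{special} We can now prove Theorem~\ref{second}. Suppose that $I\supseteq I(\g_-)^k$. The generators $\zeta(x_i)$ of negative weight lie in $I(\g_-)$, so every homogeneous element of $Z_0$ of sufficiently negative weight lies in $I$. Hence $Z_0\to Z_0/I$ extends to a ring homomorphism $Z^\wedge\to Z_0/I$, and
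$$U_I(\g)=U^\wedge\otimes_{Z^\wedge}Z_0/I.$$
Put $W_I:=W^\wedge\otimes_{Z^\wedge}Z_0/I$, and let $\Theta_j\in W_I$ be the image of $\Theta(z_j)$. Theorem~\ref{second} follows from parts (1) and (3) of Theorem~\ref{darboux} by base change. \hfill$\qed$

\section{Proof of the main theorem}\label{proof}

\pp Recall that $Z=Z_0/I(\m)$. Write $A:=U_{I(\m)}(\g)$, $W:=W_{I(\m)}$ and $\A_Z:=\A\otimes_{Z_0}Z$. Since $\g_-\subseteq\m$, Theorem~\ref{second} gives $A\cong\A_Z\otimes_ZW$. We first show that the factor $\A_Z$ splits, and then compare a column of the resulting matrix algebra with $Q_\chi$.

\begin{lem}\label{split}
There is an isomorphism $\A_Z\cong\Mat_{D(\chi)}(Z)$ under which
$$\eps_0:=\prod_{i=1}^d\bigl(1-(t_i\partial_i)^{p-1}\bigr)$$
is a diagonal matrix unit.
\end{lem}

\begin{proof}
Since $u_i\in\m$, we have $\partial_i^p=0$ in $\A_Z$. So $\A_Z$ acts on
$$M:=Z[t_1,\dots,t_d]/(t_i^p-\zeta(v_i): 1\le i\le d),$$
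with $\partial_i$ acting as $\partial/\partial t_i$. The $Z$-module $M$ is free on the $D(\chi)$ monomials $t^{\ba}$. The element $t_i\partial_i$ multiplies $t^{\ba}$ by $a_i$, so $\eps_0$ fixes $1$ and kills the other monomials. Hence $t^{\ba}\eps_0\partial^{\bb}/(b_1!\cdots b_d!)$ sends $t^{\bb}$ to $t^{\ba}$ and kills the other monomials. Thus $\A_Z\to\End_Z(M)$ is surjective. Both sides are free $Z$-modules of rank $p^{2d}$, so the map is bijective.
\end{proof}

\pp It follows that $A\cong\Mat_{D(\chi)}(W)$. The image $\eps\in A$ of $\varphi(\eps_0)$ is a diagonal matrix unit, and we define
$$P_\chi:=A\eps.$$
This is a column of the matrix algebra. It is therefore projective, $A\cong P_\chi^{\oplus D(\chi)}$, and
$$\End_\g(P_\chi)^\op\cong\eps A\eps\cong W.$$
Together with the basis of $W$ from Theorem~\ref{second}, this proves parts (1), (2) and (3) of Theorem~\ref{main}.

\pp Let $F_jA$ be the image of $F_jU^\wedge$ in $A$. The ring $Z$ is the polynomial ring on the $\zeta(x_i)$ with $x_i\notin\m$, so it is graded in non-negative weights. We have $F_jA=\bigoplus_\mu(F_{j-|\mu|}Z)\mu$. In particular $F_jA=0$ for $j\ll0$. Also $F_{-1}A$ involves only standard monomials of negative weight. Each of these has a factor from $\m$, so Lemma~\ref{Qbasis} gives
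\begin{equation}\label{kill}
(F_{-1}A)1_\chi=0.
\end{equation}
Now $\eps$ is congruent to $\prod_i(1-(\tilde v_i\tilde u_i)^{p-1})$ modulo $F_{-1}A$, and $\tilde u_i1_\chi=0$. Hence
$$\eps1_\chi=1_\chi.$$
Consequently the homomorphism $P_\chi\to Q_\chi$, $a\mapsto a1_\chi$, is surjective.

As a $Z$-module, $P_\chi\cong M\otimes_ZW$ is free of rank $p^{d+r}=p^{\dim\g-d}$. By Lemma~\ref{Qbasis}, $Q_\chi$ is free of rank $p^{\dim\g-\dim\m}$. A surjection between free $Z$-modules of finite rank is bijective exactly when the ranks agree. By Lemma~\ref{factsm}, they agree exactly when $\m\cap\g_\chi=0$. This proves (4) and completes the proof of Theorem~\ref{main}. \hfill$\qed$

\pp Once the grading and $\fl$ are fixed, the remaining choices do not affect the result.

\begin{prop}
Up to isomorphism, $P_\chi$ and $\wU(\g,\chi)$ are independent of the adapted basis and of $\varphi$.
\end{prop}

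\begin{proof}
Let $\eps'$ be the idempotent given by other choices. By Lemma~\ref{filt} the filtration is unchanged. So $w:=\eps\eps'\eps-\eps$ lies in $F_0A\cap\eps A\eps$, and $w1_\chi=0$. By (\ref{grU}) and Lemma~\ref{split}, the class of $w$ in $\gr_0A$ has the form $\bar w=\sum_{\bc}f_{\bc}\bar z^{\bc}\iota(\eps_0)$ with homogeneous $f_{\bc}\in Z$. Then (\ref{kill}) gives $\sum_{\bc}f_{\bc}\tilde z^{\bc}1_\chi=0$. By Lemma~\ref{Qbasis}, $f_{\bc}=0$ unless $\bar z^{\bc}$ involves some $z_j\in\m$.

For such $j$ we have $\bar z_j^{\,p}=0$ in $\gr A$, by (\ref{grrel}). Hence $\bar w$ is nilpotent, so some power of $w$ lies in $F_{-1}A$. As the filtration of $A$ is bounded below, $w$ is nilpotent. Thus $\eps\eps'\eps$ is a unit of $\eps A\eps$. By symmetry $\eps'\eps\eps'$ is a unit of $\eps'A\eps'$. Right multiplication by $\eps'$ is therefore an isomorphism $A\eps\to A\eps'$.
\end{proof}

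\section{Reductive groups in arbitrary characteristic}\label{red}

\pp The next lemma shows that Theorem~\ref{main} applies whenever the conjugacy hypothesis of Premet and Skryabin holds.

\begin{lem}\label{conic}
Let a linear algebraic group $H$ act rationally on a finite dimensional restricted Lie algebra $\g$ by restricted automorphisms. If $\chi\in\g^*$ satisfies $\K^\times\chi\subseteq H\chi$, then $\chi$ is homogeneous for the grading defined by some cocharacter of $H$.
\end{lem}

\begin{proof}
If $\chi=0$, take the trivial cocharacter. Otherwise the stabiliser of the line $\K\chi$ acts on that line through a surjective character. A maximal torus of the stabiliser then also maps onto $\K^\times$. So there is a cocharacter $\gamma$ with $\gamma(\tau)\chi=\tau^n\chi$ for some $n>0$. The weight spaces $\g(i)$ of $\gamma$ satisfy the conditions of (\ref{setup}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{reductive}]
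A connected reductive group over an algebraically closed field of any characteristic has only finitely many nilpotent coadjoint orbits. The last cases of this theorem were settled by Xue; see \cite[\S 1]{Xu14}. Scalar multiplication gives an action of $\K^\times$ on this finite set. The action is trivial because $\K^\times$ is a divisible group. Hence $\K^\times\chi\subseteq G\chi$, and Lemma~\ref{conic} applies.
\end{proof}

\pp The equality $P_\chi=Q_\chi$ can hold at bad primes. Let $G$ have type ${\sf E}_8$, with highest root $\theta$. Grade $\g$ by the coroot $\theta^\vee$, and let $\chi$ be the homogeneous element with $\chi(e_{-\theta})=1$, so that $n=2$. There are $56$ roots $\alpha$ of degree $-1$. For each of them a Chevalley basis satisfies
$$[e_\alpha,e_{-\theta-\alpha}]=\pm e_{-\theta},\qquad[h_\alpha,e_{-\theta}]=e_{-\theta}.$$
So $\g_\chi$ meets $\g(-1)\oplus\g(-2)$ trivially, and $d(\chi)=\dim\m=29$. We obtain
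$$U_{I(\m)}(\g)\cong\Mat_{p^{29}}\End_\g(Q_\chi)^\op$$
for all $p$, including $2$, $3$ and $5$.

\pp\label{sl2} On the other hand, \cite[Theorem~1.1]{To17} does not extend word for word. Let $G=\mathrm{SL}_2$ and $p=2$, with the usual basis $e,h,f$ in degrees $2,0,-2$. Let $\chi(f)=1$ and $\chi(e)=\chi(h)=0$. Then $\m=\K f$ and $\dim G\chi=2$, but $\g_\chi=\g$. The form $\chi$ is itself a one dimensional representation of $\g$, and its $p$-character is $\chi$. So $U_{I(\m)}(\g)$ is not a $2\times2$ matrix algebra. Since this algebra is an extension of $Q_\chi$ by $Q_\chi$ as a left module, it follows that $Q_\chi$ is not projective.

\begin{rem}
Under the standard hypotheses the size $D(\chi)$ cannot be increased, because $U_\chi(\g)$ has a module of dimension $D(\chi)$ \cite[Theorem~1.1]{PT21}. We do not address this question for bad primes. For general restricted Lie algebras some hypothesis such as homogeneity is necessary: see \cite[\S 1.1]{Sh26} for a one dimensional module whose $p$-character $\chi$ has $d(\chi)=1$.
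\end{rem}

\section{Skryabin's equivalence}\label{skryabin}

\pp We return to the setting of (\ref{setup}). A $\g$-module is a \emph{generalised Whittaker module} if $\tilde x$ acts locally nilpotently for every $x\in\m$. The equivalence of \cite[Theorem~6.1]{To17} concerns those which are killed by $I(\m)$. To describe all of them, put
$$Z_\infty:=\varprojlim Z_0/I(\m)^k,\qquad U_\infty:=U(\g)\otimes_{Z_0}Z_\infty,\qquad W_\infty:=W^\wedge\otimes_{Z^\wedge}Z_\infty.$$
The map $Z^\wedge\to Z_\infty$ is the limit of the maps in (\ref{special}). Call a module \emph{discrete} if each of its vectors is killed by a power of $I(\m)$.

\begin{thm}\label{skry}
There is an isomorphism of $Z_\infty$-algebras $U_\infty\cong\Mat_{D(\chi)}W_\infty$. Consequently:
\begin{enumerate}
\item $U_I(\g)\cong\Mat_{D(\chi)}W_I$ for every ideal $I\subseteq Z_0$ whose zero set lies in $\chi+\m^\perp$;
\item the category of generalised Whittaker modules is equivalent to the category of discrete $W_\infty$-modules, and the modules killed by $I(\m)$ correspond to the $\wU(\g,\chi)$-modules.
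\end{enumerate}
\end{thm}

\begin{proof}
The algebra $\A_\infty:=\A\otimes_{Z_0}Z_\infty$ is $I(\m)$-adically complete, and its reduction modulo $I(\m)$ is $\A_Z$. Hence the complete system of matrix units from Lemma~\ref{split} lifts to one in $\A_\infty$. By Nakayama's lemma the lifts form a basis of the free $Z_\infty$-module $\A_\infty$. So $\A_\infty\cong\Mat_{D(\chi)}(Z_\infty)$, and the isomorphism follows from Theorem~\ref{darboux}(1). An ideal as in (1) contains a power of $I(\m)$ by the Nullstellensatz, so (1) follows by base change.

Discrete $U(\g)$-modules are the same as discrete $U_\infty$-modules. For (2) it therefore suffices to identify them with the generalised Whittaker modules. For $x\in\m$, Lemma~\ref{factsm} and (\ref{power}) give
$$\zeta(x)=\tilde x^{\,p}-\widetilde{x^{[p]}},$$
and the two terms on the right commute. So each $\zeta(x)$ is locally nilpotent on a generalised Whittaker module. Finitely many of these central elements generate $I(\m)$, so the module is discrete. Conversely, as in \cite[Proposition~6.2]{To17}, iterating the same identity gives $\tilde x^{\,p^k}\in I(\m)U(\g)$ as soon as $x^{[p]^k}=0$. Hence $\tilde x$ is locally nilpotent on every discrete module.
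\end{proof}

\section{Admissible subalgebras}\label{adm}

\pp Let $\fr$ be a finite dimensional restricted Lie algebra over $\K$, and let $\xi\in\fr^*$. Let $\n$ be a $[p]$-nilpotent restricted subalgebra such that $\xi$ vanishes on the restricted subalgebra generated by $[\n,\n]$. Then $U_\xi(\n)$ is a local Frobenius algebra, and its simple module $\K_\xi$ is one dimensional. Premet calls $\n$ \emph{$\xi$-admissible} if it meets the support variety of every simple $U_\xi(\fr)$-module trivially \cite[\S 2.3]{Pr02}. By the support variety criterion for projectivity \cite[\S 6]{FP88}, this says that every simple $U_\xi(\fr)$-module is free over $U_\xi(\n)$.

Let $I$ be the ideal of $\xi+\n^\perp$ in the $p$-centre $Z_0(\fr)$, and put
$$R:=Z_0(\fr)/I,\qquad B:=U(\fr)/IU(\fr),\qquad Q:=U(\fr)\otimes_{U(\n)}\K_\xi.$$
The conjecture of \cite[Remark~1.2]{To17} is that condition (1) below holds whenever $\n$ is $\xi$-admissible.

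\begin{thm}\label{conj}
Let $\n$ be $\xi$-admissible. The following are equivalent:
\begin{enumerate}
\item $Q$ is a projective $B$-module and $B\cong\Mat_{p^{\dim\n}}\End_\fr(Q)^\op$;
\item $Q$ is a projective $B$-module;
\item $\n$ is $\eta$-admissible for every $\eta\in\xi+\n^\perp$.
\end{enumerate}
For every prime $p$ there is an example with $\fr=\mathfrak{sl}_2$ in which these conditions fail.
\end{thm}

\begin{proof}
Write $\Lambda:=U_\xi(\n)$. As in Lemma~\ref{Qbasis}, the algebra $B$ is a free right $\Lambda$-module, $Q=B\otimes_\Lambda\K_\xi$, and both $B$ and $Q$ are free $R$-modules of finite rank. Inducing a composition series of $\Lambda$ gives a filtration of $B$ with $p^{\dim\n}$ sections isomorphic to $Q$. If $Q$ is projective then this filtration splits, and taking endomorphisms gives (1). So (1) and (2) are equivalent.

For every $B$-module $N$ we have $\Ext^1_B(Q,N)\cong\Ext^1_\Lambda(\K_\xi,N)$. If $N$ is finite dimensional, this space vanishes exactly when $N$ is injective, or equivalently free, over $\Lambda$. The simple $B$-modules are the simple $U_\eta(\fr)$-modules with $\eta\in\xi+\n^\perp$. So (3) says that $\Ext^1_B(Q,N)=0$ for all finite dimensional $N$. In particular (2) implies (3).

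Assume (3). The kernel $K$ of $B\to Q$ is a finitely generated projective $R$-module. Choose a resolution $L_\bullet\to Q$ by finitely generated free $B$-modules. Then $\Hom_B(L_\bullet,K)$ is a complex of finitely generated projective $R$-modules. Its reduction modulo a maximal ideal $J$ of $R$ is $\Hom_B(L_\bullet,K/JK)$, which is exact in degree one. A complex of finitely generated projective $R$-modules which is exact in a given degree modulo every maximal ideal is itself exact in that degree, by Nakayama's lemma. Hence $\Ext^1_B(Q,K)=0$, so $B\to Q$ splits and (2) holds.

For the example take $\fr=\mathfrak{sl}_2$ and $\n=\K e$, with $\xi(h)=1$ and $\xi(e)=\xi(f)=0$. A simple $U_\xi(\fr)$-module contains a vector $v\neq0$ with $ev=0$ and $hv=\lambda v$. Here $\lambda^p-\lambda=1$, so $\lambda\notin\mathbb{F}_p$. The module is spanned by the $f^iv$ with $0\le i<p$, and
$$ef^iv=i(\lambda-i+1)f^{i-1}v.$$
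Thus $e^{p-1}f^{p-1}v\neq0$, and the module is free of rank one over $\Lambda=\K[e]/(e^p)$. So $\n$ is $\xi$-admissible. However $0\in\xi+\n^\perp$, so the trivial module is a $B$-module. Hence $B$ is not a $p\times p$ matrix algebra over any $\K$-algebra, and (1) fails.
\end{proof}

\end{document}
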